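\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1,\nu\rangle}
\newcommand{\Trap}{\text{\tt Trap}}
\newcommand{\Capp}{\text{\tt Cap}}

\title{Bootstrap percolation on the product\\ of a lattice of any dimension with a Hamming square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bootstrap percolation with threshold $\theta>d$ on $\Z^d\times K_n^2$, for every $d\ge2$. When $\theta-d$ is even, we locate the phase transition to third order: the final density jumps from $0$ to $1$ at a point determined by the critical intensity of a Poisson model that depends only on $d$. When $\theta-d$ is odd, the transition is gradual. Gravner and Sivakoff had treated $d=2$, to first order. The proofs rest on a sharp threshold for heterogeneous bootstrap percolation on $\Z^d$.
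\end{abstract}

\section{Introduction}

Growth on a network of dense communities takes place on two levels. Within a community it is governed by counting, and between communities by geometry. Both levels can be analyzed on the Cartesian product $\Z^d\times K_n^2$. Above each site $x\in\Z^d$ sits a \emph{Hamming square} $\{x\}\times K_n^2$, an $n\times n$ array in which two vertices are adjacent if they share a row or a column. Corresponding vertices above neighboring sites are also adjacent.

In \emph{bootstrap percolation} \cite{CLR} with threshold $\theta$, each vertex belongs to the initially occupied set $\omega_0$ independently with probability $p$, and a vertex becomes occupied forever once it has $\theta$ occupied neighbors. We write $\omega_\infty$ for the set of eventually occupied vertices and study the \emph{final density} $\P_p(v_0\in\omega_\infty)$, where $v_0$ is any vertex. If $\theta\le d$, every vertex becomes occupied for all $p>0$ \cite{Sch}. We therefore assume throughout that $\theta>d\ge2$.

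Building on \cite{GHPS,GS1}, Gravner and Sivakoff \cite{GS2} analyzed $d=2$. For $\theta=2\ell+2$ and
\begin{equation}\label{pa}
p=a\,\frac{(\log n)^{1/\ell}}{n^{1+1/\ell}},
\end{equation}
they proved that the final density tends to $0$ if $a^\ell<2(\ell-1)!$ and to $1$ otherwise. For odd $\theta$ they found a gradual transition. They asked whether a finer scaling in the even case gives a limit other than a step function, and what happens when $d\ge3$ \cite[Questions 7.4 and 7.5]{GS2}. We answer both questions.

The problem is close to \emph{polluted} bootstrap percolation on $\Z^d$, in which the threshold is $r$, and sites are initially occupied with probability $p$ and permanently closed with probability $q$. Let $r=d$ and $p\to0$. The final density tends to $0$ if $q\ge Cp^d$; this is due to Gravner and McDonald \cite{GM} for $d=2$, and to Ding, Yang and Zhuang \cite{DYZ} in general. It tends to $1$ if $d=2$ and $q\le cp^2$ \cite{GM}, or if $d=3$ and $q=o(p^3/|\log p|^3)$ \cite{GHS}. The last result relies on the case $r=2$, settled in \cite{GH}, of a conjecture of Morris \cite{Mor}: when $r<d$, a small $q$ cannot stop the growth, however small $p$ is. None of these results gives a sharp constant for $q/p^d$. Locating our transition requires such a constant, for a model with site-dependent thresholds.

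We now state our results, beginning with even $\theta-d$. The natural parameter is
$$
\mu=\frac{n(np)^\ell}{\ell!},
$$
which is asymptotically the expected number of rows of a square that contain $\ell$ occupied vertices. Put
$$
(\beta,c_{d,\ell})=
\begin{cases}
\left(d+\frac d\ell,\ \ 2\left(\frac{\ell+1}2\right)^d(\ell!)^{-d/\ell}\left(\frac\ell d\right)^{d+d/\ell}\right)&\ell\ge2,\\[4pt]
\left(2d-1,\ \ d^{1-2d}\right)&\ell=1.
\end{cases}
$$

\begin{theorem}\label{main}
For each $d\ge2$ there is a constant $\lambda_c=\lambda_c(d)\in(0,\infty)$ with the following property. Let $\theta=2\ell+d$ with $\ell\ge1$, let $b_c=\log(c_{d,\ell}/\lambda_c)$, and assume that, as $n\to\infty$,
\begin{equation}\label{window}
\mu=\frac d\ell\log n-\beta\log\log n+b+o(1).
\end{equation}
If $b<b_c$, then
\begin{equation}\label{sub}
\P_p(v_0\in\omega_\infty)\to0.
\end{equation}
If $b>b_c$, then
\begin{equation}\label{super}
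\P_p(\{\zero\}\times K_n^2\subset\omega_\infty)\to1.
\end{equation}
\end{theorem}

The constant $\lambda_c$ is defined in (\ref{lambdac}). The second and third terms of (\ref{window}) are new also for $d=2$. The width of the transition is negligible compared with its distance from the first-order value, so the answer to Question 7.4 of \cite{GS2} is negative. By monotonicity, under (\ref{pa}) the final density tends to $0$ if $a^\ell<d(\ell-1)!$ and to $1$ otherwise. We also obtain rates, whose exponents agree with those of \cite{GS2} when $d=2$.

\begin{theorem}\label{rates}
Let $\theta=2\ell+d$ and assume (\ref{pa}). If $a^\ell<d(\ell-1)!$, then
\begin{equation}\label{subrate}
\P_p(\omega_\infty\ne\omega_0\text{ on }\{\zero\}\times K_n^2)=n^{-d/\ell+o(1)}.
\end{equation}
If $a^\ell>d(\ell-1)!$ and $\ell\ge2$, then
\begin{equation}\label{superrate}
\P_p(\{\zero\}\times K_n^2\not\subset\omega_\infty)=n^{2d/\ell-2^da^\ell/\ell!+o(1)}.
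\end{equation}
\end{theorem}

For the other parity, the transition is gradual in every dimension.

\begin{theorem}\label{odd}
Let $\theta=2\ell+d-1$ with $\ell\ge1$, and let $p=an^{-1-1/\ell}$. There is a nondecreasing function $\phi:(0,\infty)\to[0,1)$, which vanishes near $0$ and tends to $1$ at infinity, such that
$$
\phi(a-)\le\liminf_{n}\P_p(\{\zero\}\times K_n^2\subset\omega_\infty)\le\limsup_{n}\P_p(v_0\in\omega_\infty)\le\phi(a+).
$$
\end{theorem}

Finally, we record what our proofs give for the polluted model. Under the \emph{modified} rule, a site needs occupied neighbors in $r$ different coordinate directions.

\begin{theorem}\label{polluted}
Consider polluted bootstrap percolation on $\Z^d$. There are constants $c,C>0$, depending only on $d$, for which the following hold.
\begin{enumerate}
\item If $r<d$ and $p>0$, then under either rule the origin lies in an infinite cluster of eventually occupied sites with probability at least $1-Cq$.
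\item If $r=d$, $p\to0$ and $q\le cp^d$, then under the standard rule the final density tends to $1$.
\end{enumerate}
\end{theorem}

Part 1 is Morris's conjecture. According to \cite{DYZ}, Gravner, Hartarsky, Holroyd, Sivakoff and Szab\'o have announced proofs of this conjecture and of the critical scaling $q=p^{d+o(1)}$. We have not seen that work, and we claim no priority for those two statements. Part 2 has no logarithmic loss, and so matches \cite{DYZ} up to a constant factor. It is false for the modified rule when $d=2$ \cite{GHLS}.

In Section 2 we compare our process with dynamics on $\Z^d$ in which most sites have threshold $d$, and a few have threshold $d-1$ or $d+1$. Section 3 introduces a Poisson model for the surfaces that block such dynamics, and contains the key step: if large pieces of surface occur with probability not tending to $0$, then at any higher intensity one can, with high probability, find pieces that are curved enough to be glued together. Section 4 uses these pieces to prove (\ref{sub}). Section 5 treats polluted bootstrap percolation with threshold $d-1$, and Section 6 reduces (\ref{super}) to it. Section 7 proves Theorem~\ref{odd}, and Section 8 lists what remains open.

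\section{Preliminaries}

Distances and diameters refer to the $\ell^\infty$-norm $\|\cdot\|$. A \emph{cluster} is a nearest-neighbor component, and $*$-connectivity allows all steps of norm $1$. We write $\one=(1,\dots,1)$. For vectors, $x\le y$ and $x<y$ mean that the inequality holds in every coordinate. A set $M$ \emph{covers} $y$ if $z<y$ for some $z\in M$. The abbreviation whp means with probability tending to $1$, and $c,C$ are positive constants.

A random field is \emph{$k$-dependent} if its restrictions to sets at distance more than $k$ are independent. By \cite{LSS}, for all $k$ and $\eps>0$, a $k$-dependent random subset of $\Z^d$ with small enough one-site probabilities can be coupled to lie inside a Bernoulli set of density $\eps$.

\subsection{Heterogeneous bootstrap percolation}

Given thresholds $\xi:\Z^d\to\{0,1,\dots,\infty\}$, the \emph{$\xi$-dynamics} starts with all sites vacant and occupies $x$ once $x$ has $\xi_x$ occupied neighbors. A site $x$ is a \emph{helper} if $\xi_x<d$ and an \emph{obstacle} if $\xi_x>d$. An obstacle is \emph{weak} if $\xi_x=d+1$ and \emph{strong} otherwise. For i.i.d.\ thresholds we write
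$$
\p=\P(\xi_x<d),\qquad\q=\P(\xi_x>d),\qquad\q'=\P(\xi_x>d+1).
$$

Following \cite{GS2}, we derive two threshold fields from $\omega_0$. Let $I_x$ be the largest $r\le\theta$ for which the square above $x$, on its own, fills under the rule with threshold $r$. Let $\Delta_x$ be the largest number of initially occupied neighbors, in the whole graph, of a vertex above $x$. Put
\begin{equation}\label{xitau}
\xi_x=\theta-I_x,\qquad\tau_x=\max(\theta-\Delta_x,0).
\end{equation}
Both fields are decreasing in $\omega_0$, and $\tau\le\xi$ for large $n$. The field $\xi$ is i.i.d.\ with $\P(\xi_x=0)>0$, and $(\xi,\tau)$ is $2$-dependent.

\begin{lemma}\label{compare}
If the $\xi$-dynamics occupies $x$, then the square above $x$ fills. If the $\tau$-dynamics never occupies $x$, then this square never changes.
\end{lemma}

\begin{proof}
Each full neighboring square lowers the threshold within a square by $1$, which gives the first claim by induction. Before the square above $x$ first changes, at least $\tau_x$ neighboring squares must have changed, which gives the second.
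\end{proof}

\subsection{Estimates for one Hamming square}

A \emph{line} is a row or a column. It is \emph{heavy} if it contains at least $\ell$ initially occupied vertices. For $\ell\ge2$, the \emph{type} $k_x\in\{0,1,2\}$ is the number of the two directions in which the square above $x$ has a heavy line. For $\ell=1$, it is the number of initially occupied vertices in the square, capped at $2$. The next lemma adapts estimates of \cite{GHPS,GS1,GS2} to our range of $\mu$. We omit the subscript $x$.

\begin{lemma}\label{square}
Let $\theta>2\ell$ and $\rho=np$, and assume $c\le\mu\le C\log n$.
\begin{enumerate}
\item For $j\ge1$, $\P(\Delta\ge2\ell+j)=O(\mu^2\rho^j)$.
\item If $\mu\to\infty$, then $\P(I>2\ell)\sim\P(\Delta>2\ell)\sim2\mu\rho/(\ell+1)$.
\item If $\mu\to\infty$, then $\P(I<2\ell)$ and $\P(\Delta<2\ell)$ are both asymptotic to $2e^{-\mu}$ for $\ell\ge2$, and to $\mu e^{-\mu}$ for $\ell=1$.
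\item $\P(I<2\ell-1)$ is $O(e^{-2\mu})$ for $\ell\ge2$ and $O(e^{-\mu})$ for $\ell=1$. Also $\P(I<2\ell-2)=O(n^{-j})$ for every $j$.
\item If $\ell\ge2$ and $\mu$ is constant, then whp $I=\Delta=2\ell-2+k$, and $k$ converges in law to $\mathrm{Binomial}(2,1-e^{-\mu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the union bound $O(n^2\rho^{2\ell+j})$. Let $H_r$ be the event that a vertex of the square has at least $r$ initially occupied neighbors, one of them in another square. Then $\P(H_r)=O(n^2p\rho^{r-1})=O(\mu\rho^{r-\ell})$. Let $F$ be the event that some line has $\ell+1$ occupied vertices. The expected number of occupied $(\ell+1)$-subsets of lines is asymptotic to $2\mu\rho/(\ell+1)=o(1)$, and the expected number of pairs of them is of smaller order. Hence $\P(F)\sim2\mu\rho/(\ell+1)$.

The upper bound in part 2 follows from $\{\Delta>2\ell\}\subset F\cup H_{2\ell+1}$. Let $G'$ be the increasing event that $2\ell+1$ heavy rows and $2\ell+1$ heavy columns remain after deletion of any one line. It holds whp, since the numbers of heavy rows and columns diverge in probability and $\P(F)\to0$. On $F\cap G'$, with threshold $2\ell+1$, the line given by $F$ fills, then the intersections of the heavy lines become occupied, and then the square fills. The Harris inequality completes part 2.

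Let $\ell\ge2$. There is no heavy row with probability asymptotic to $e^{-\mu}$. The expected number of intersecting pairs of occupied $\ell$-subsets of lines is $O(\mu\rho)$, so the Harris and Janson inequalities give $\P(k=0)\sim e^{-2\mu}$. Let $G$ be the event that, after deletion of any two lines, there remain $2\ell$ rows and $2\ell$ columns with at least $\ell-1$ occupied vertices each. Binomial tail bounds give $\P(G^c)\le Cn^2\exp(-cn^{1/\ell})$.

On $G$, with threshold $2\ell-2+j$ and $0\le j\le2$, every line with $\ell-1+j$ occupied vertices fills, and the square fills once $j$ lines are full. Thus $I\ge2\ell-2+k$ on $G\setminus X$, where $X$ is the event that $k=2$ and every heavy row meets every heavy column in an occupied vertex. To bound $\P(X)$, choose $2\ell-1$ occupied vertices that make a row and a column heavy. None of the $n-\ell$ rows avoiding them can be heavy and vacant in the chosen column. Therefore
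$$
\P(X)=O(n^2p\rho^{2\ell-2})\,e^{-\mu+o(1)}=o(e^{-\mu}).
$$
This proves part 4, the upper bound in part 3, and the lower bound on $I$ in part 5. Off $F\cup H_{2\ell-1}$ we have $\Delta\le2\ell-2+k$, which completes part 5.

If $\ell=1$, then $I<1$ exactly when the square is empty, and $I<2$ exactly when its occupied vertices lie on one line. These events have probabilities asymptotic to $e^{-\mu}$ and $(1+\mu)e^{-\mu}$. Finally, for every $\ell$, the event $\{\Delta<2\ell\}$ contains the intersection of the decreasing events $\{k\le1\}$, $F^c$ and $H_{2\ell}^c$. The Harris inequality gives the lower bound in part 3.
\end{proof}

When $\theta=2\ell+d$ and (\ref{window}) holds, the lemma shows that the field $\xi$ of (\ref{xitau}) satisfies
\begin{equation}\label{ratio}
\p=n^{-1/\ell+o(1)},\qquad\q/\p^d\to c_{d,\ell}\,e^{-b},\qquad\q'=o(\q).
\end{equation}

\subsection{Random surfaces}

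The next lemma is an instance of the path-counting construction of \cite{DDGHS}.

\begin{lemma}\label{surface}
Fix $\nu\in[1,\infty)^d$ and an integer $K\ge1$, and let $\cF=\{v\in\Z^d:\|v\|\le K,\ \ip v\ge1\}$. There is an $\eps_0=\eps_0(\nu,K)>0$ with the following property. Suppose that sites are good or bad according to a $4K$-dependent field, and each is bad with probability at most $\eps_0$. Then for every $h\in\R$ there is a random set $A\subset\Z^d$, containing all $u$ with $\ip u\ge h$, such that:
\begin{enumerate}
\item $A+\cF\subset A$, and in particular $A$ is an up-set;
\item if $u+K\one\in A$ and $u-K\one\notin A$, then $u$ is good;
\item $\P(u\in A)\le e^{\ip u-h}$ for every $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of sites reachable from the half-space by \emph{free} steps in $\cF$ and by \emph{taxed} steps from $v+K\one$ to $v-K\one$ with $v$ bad. Only part 3 needs proof. Let $g=h-\ip u>0$. A self-avoiding path to $u$ with $k$ taxed and $k'$ free steps satisfies $2K\|\nu\|_1k\ge g+k'$. Thus $k\ge g/C$, and there are at most $C^k$ such paths for a given $k$. Each is permitted with probability at most $\eps_0^{k/C}$. Sum over $k$.
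\end{proof}

\section{The Poisson model}

Consider a set that is never occupied. Its convex corners must be obstacles, and its convex edges must contain no helpers. An edge that leaves a corner must therefore run into another part of the set before it meets a helper. On the scale $1/\p$, these constraints lead to the following model.

\subsection{Traps}

Let $\Pi_\lambda$ be a Poisson process on $\R^d$ with intensity $\lambda$, and let $\P_\lambda$ be its law. Each point $z$ carries independent exponential marks $T_1(z),\dots,T_d(z)$ with mean $1$. Its $i$th \emph{tip} is $z+T_i(z)e_i$.

A \emph{trap} with \emph{apex} $x\in\R^d$ is a finite nonempty set $M$ of points $z<x$ of $\Pi_\lambda$ such that $M$ covers every tip $y<x$ of its points. Its \emph{depth} is $\max_{z\in M}\|x-z\|$. If $x'\le x$ and $M$ covers $x'$, then the \emph{restriction} $\{z\in M:z<x'\}$ is a trap with apex $x'$. A cube \emph{contains} a trap if it contains both $M$ and $x$. Let $\Trap(R,\delta)$ be the increasing event that $[0,R]^d$ contains a trap of depth at least $\delta R$, and define
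\begin{equation}\label{lambdac}
\lambda_c=\sup\{\lambda:\P_\lambda(\Trap(R,1/10))\to0\text{ as }R\to\infty\}.
\end{equation}

\begin{lemma}\label{regular}
For every $\lambda$ there is a $c_0\in(0,1/2)$ such that the following holds whp as $R\to\infty$: every trap in $[0,R]^d$ with apex $x$ and depth $t\ge\sqrt R$ covers $x-c_0t\one$.
\end{lemma}

\begin{proof}
An \emph{$i$-chain} is a sequence of points along which the $i$th coordinate increases and all other coordinates decrease. Its \emph{weight} is the sum of its marks $T_i$. The expected number of $i$-chains of weight at least $s$ in a box of volume $V$ is at most
\begin{equation}\label{chains}
\sum_{k\ge1}\frac{(\lambda V)^k}{(k!)^d}\,2^ke^{-s/2}\le\exp\left(d(2\lambda V)^{1/d}-s/2\right).
\end{equation}

Given a trap $M$, start at a point $z\in M$ with $x_i-z_i=t$ for some $i$. This point is minimal in $M$. As long as the $i$th tip of the current point has $i$th coordinate less than $x_i-t/2$, move to a minimal point of $M$ that covers this tip. The other coordinates decrease, so by minimality the $i$th increases. We obtain an $i$-chain of weight at least $t/2$, all of whose points have $i$th coordinate less than $x_i-t/2$.

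If the last point does not cover $x-c_0t\one$, then the chain lies in a box of volume $c_0t^d$. It then lies in a box with integer vertices and volume at most $2c_0t^d$. There are polynomially many choices for this box and for $\lfloor t\rfloor$. For small $c_0$, each has probability at most $e^{-t/8}$ by (\ref{chains}).
\end{proof}

\begin{lemma}\label{nontrivial}
We have $0<\lambda_c<\infty$.
\end{lemma}

\begin{proof}
On $\Trap(R,1/10)$, the preceding proof finds a chain of weight at least $R/20$ in $[0,R]^d$. By (\ref{chains}), $\lambda_c>0$.

For large $\lambda$, call $u\in\Z^d$ good if $u+(-1,0)^d$ contains a point whose marks all exceed $d+1$. Apply Lemma~\ref{surface} with $\nu=\one$, $K=d$ and $h=0$. Every minimal element of $A$ is good, and by part 3 every element of $A$ lies above a minimal one. Choose one point as above for each minimal element $u$. The resulting set covers $A$. It also covers all of its own tips, because $u-\one+(d+1)e_i\in A$. For integer $R$, its restriction to the apex $R\one$ is a trap of depth at least $dR$, since $R\one-dRe_1\in A$. By part 3, this depth is at most $(d+1)R$ whp. Hence $\lambda_c\le\lambda$.
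\end{proof}

\subsection{From possible traps to likely caps}

A large trap contains smaller traps all along a Lipschitz curve, at every scale. At some scale the curve is nearly straight, and there it cannot avoid the places that have no trap. The argument is in the spirit of the absence of directed and rectifiable curves in fractal percolation \cite{CPP,BJJKP}.

\begin{lemma}\label{zeroone}
If $\lambda>\lambda_c$, then $\limsup_{R\to\infty}\P_\lambda(\Trap(R,\delta))=1$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $J=\lceil2/c_0\rceil+6$. Suppose that $\P_\lambda(\Trap(Jr,1/J))\le1-\eta$ for some $\eta>0$ and all large $r$. Fix an integer $A\ge2$ with $(4A+6)(1-\eta)^{A/(6J)}\le1/2$, and an integer $m\ge2A^2$.

Let $R$ be large and put $R'=c_0R/20$. Assume that the conclusion of Lemma~\ref{regular} holds, and that $[0,R]^d$ contains a trap $M$ with apex $x$ and depth at least $R/10$. For $s\in[0,R']$ define
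$$
g(s)=\max_{z\in M}\min_i\,(x-se_1-z)_i,\qquad\gamma(s)=x-se_1-g(s)\one.
$$
The function $g$ is $1$-Lipschitz, and $R'\le g\le R$ because $M$ covers $x-2R'\one$. Some $z\in M$ satisfies $z\le\gamma(s)$, but $M$ does not cover $\gamma(s)$. For $\sqrt R\le r\le R'$, the restriction of $M$ to the apex $\gamma(s)+r\one$ therefore has depth at least $r$ and, by Lemma~\ref{regular}, less than $r/c_0$. So every cube of side $Jr$ centered within distance $3r$ of $\gamma(s)$ contains a trap of depth at least $r$.

Let $r_j=R'A^{-j}$, and let $g_j$ interpolate $g$ linearly between multiples of $r_j$. The functions $g_{j+1}'-g_j'$ are orthogonal in $L^2[0,R']$, and their squared norms sum to at most $R'$. Choose $j\in[m,2m)$ for which the squared norm is at most $R'/m$, and put $r=r_{j+1}$. Call one of the $A^j$ intervals of length $r_j$ \emph{smooth} if $|g_{j+1}-g_j|\le r$ on it. By the Cauchy--Schwarz inequality, each interval that is not smooth contributes at least $r_j/A^2$ to the squared norm. Hence at least half of the intervals are smooth.

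Record the set of smooth intervals, the coordinates of $x$, and the values of $g$ at multiples of $r_j$, with all numbers rounded to multiples of $r$. For a given $j$, there are at most $(CA^{j+1})^{d+1}(4A+6)^{A^j}$ possible records. For every multiple $s$ of $r$ in a smooth interval, the record determines a point $y(s)=\tilde x-se_1-\tilde g(s)\one$ within distance $3r$ of $\gamma(s)$. Comparing the first two coordinates shows that $\|y(s)-y(s')\|\ge|s-s'|/2$. The record thus specifies at least $A^{j+1}/(6J)$ disjoint cubes of side $Jr$, each of which contains a trap of depth at least $r$. By independence,
$$
\limsup_{R\to\infty}\P_\lambda(\Trap(R,1/10))\le\sum_{j\ge m}(CA^{j+1})^{d+1}2^{-A^j}.
$$
Letting $m\to\infty$ contradicts $\lambda>\lambda_c$.
\end{proof}

Let $\Capp(r,\nu,\delta)$ be the event that some set $M\subset\Pi_\lambda\cap[-r,r]^d$ covers $\zero$ and covers every tip $y$ of its points with $\ip y<\delta r$. The uncovered tips of such a cap lie well above the point that it covers, and this will let caps protect one another. We obtain caps by bending a nearly flat part of a trap.

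\begin{prop}\label{caps}
If $\lambda>\lambda_c$, then $\limsup_{r\to\infty}\P_\lambda(\Capp(r,\nu,\delta))=1$ for some $\nu\in[1,\infty)^d$ and $\delta>0$.
\end{prop}

\begin{proof}
Choose $\zeta\in(0,1)$ with $\lambda_0=(1-\zeta)^d\lambda>\lambda_c$, and work first with intensity $\lambda_0$. By Lemmas~\ref{regular} and~\ref{zeroone}, there is a $c_1>0$ such that, whp along a sequence $R\to\infty$, the cube $[0,R]^d$ contains a trap $M$ with apex $x$ that covers $x-c_1R\one$. Let $z^*\in M$ maximize $\prod_i(x_i-z_i)$. The numbers $a_i=x_i-z_i^*$ lie in $[c_1^dR,R]$.

Let $\eps>0$ be small and put $r=\eps R$. The constants $C$ below do not depend on $\eps$. Choose $y\in\eps r\Z^d$ with $z^*<y\le z^*+\eps r\one$, and $\nu\in\eps\Z^d$ with $R/a_i\le\nu_i<R/a_i+\eps$. Consider a point $z\in M$ with $z<y+r\one$, and let $w_i=(z_i-z_i^*)/a_i$. Then $w_i\le C\eps$ for all $i$, and $\sum_i\log(1-w_i)\le0$ by the choice of $z^*$. It follows first that $|w_i|\le C\eps$, and then that $\sum_iw_i\ge-C\eps^2$. Therefore
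\begin{equation}\label{flat}
\ip{z-y}\ge-C\eps r.
\end{equation}

Let $F(y,\nu)$ be the increasing event that some trap with apex $y+r\one$ covers $y$ and satisfies (\ref{flat}) at all of its points. We have shown that, whp along our sequence, one of a bounded number of these events occurs. By the Harris inequality, the product of the probabilities of their complements tends to $0$. Passing to a subsequence and translating, we find a fixed $\nu$ with $\P_{\lambda_0}(F(\zero,\nu))\to1$.

Now apply the map $f(s)=(1-\zeta)s+\zeta\max(s,0)$ to every coordinate of every point, and keep the marks. The image is a Poisson process with intensity at most $\lambda$, so it can be coupled to lie inside $\Pi_\lambda$. Let $M$ be a trap as in $F(\zero,\nu)$. Then $f(M)$ covers $\zero$. Since $f$ is strictly increasing and $1$-Lipschitz, we have $f(z)+T_ie_i\ge f(z+T_ie_i)$, and covered tips remain covered. An uncovered tip $w$ of $M$ has a coordinate that is at least $r$, so
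$$
\ip{f(w)}\ge(1-\zeta)\ip w+\zeta r\ge(\zeta-C\eps)r\ge\zeta r/2
$$
if $\eps$ is small enough. By (\ref{flat}), $f(M)$ lies within distance $(1+\|\nu\|_1)r$ of $\zero$. This proves the claim with $\delta=\zeta/(2+2\|\nu\|_1)$.
\end{proof}

\subsection{Coupling with the lattice}

Let $\xi$ be i.i.d., with $\p\to0$ and $\q=O(\p^d)$. Put
\begin{equation}\label{NQ}
N=\lceil\p^{-1}\log^2\p\rceil,\qquad Q=[-N,2N]^d\cap\Z^d.
\end{equation}
A weak obstacle $z$ has the single \emph{anchor} $z$, and a strong one has the anchors $z+e_1,\dots,z+e_d$. For each anchor $y$, find the first helper among $y+e_i,y+2e_i,\dots$. The $i$th \emph{tip} of $z$ is obtained by replacing $z_i$ with the largest $i$th coordinate of these helpers. An obstacle and a Poisson point \emph{match} if the obstacle and its tips, multiplied by $\p$, are within distance $\p^{2/3}$ of the point and its respective tips.

\begin{lemma}\label{coupling}
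The following hold whp, in parts 2 and 3 under a suitable coupling.
\begin{enumerate}
\item For each $i$, the $i$th coordinates of the obstacles in $Q$ and of their $i$th tips are pairwise more than $\p^{-1/2}$ apart.
\item If $\limsup(\q+d^d\q')/\p^d<\lambda$, then every obstacle in $Q$ has a match in $\Pi_\lambda$.
\item If $\q'=0$ and $\liminf\q/\p^d>\lambda$, then every point of $\Pi_\lambda\cap[-\p N,\p N]^d$ has a match in $Q$.
\end{enumerate}
\end{lemma}

By part 1, matching preserves the order of these coordinates, and hence the covering of tips.

\begin{proof}
Whp, $Q$ contains at most $|\log\p|^{3d}$ obstacles, and no two of them are within $\p^{-1/2}$ in any coordinate. The rays of length $N$ from their anchors then lie on distinct lines. Whp these rays contain no further obstacle, and none of the polylogarithmically many sites where they cross is a helper. Given the obstacles, the distances to the first helpers therefore agree whp with independent variables $\lceil E/\tilde\p\rceil$, where $E$ is exponential with mean $1$ and $\tilde\p=\p+O(\p^2)$. Part 1 follows.

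Since $|Q|\q^2\to0$, the weak and strong obstacles match, whp, the points of independent Poisson processes with intensities $(\q-\q')/\p^d$ and $\q'/\p^d$ on the rescaled cube. In the second process, each mark is a maximum of $d$ independent exponentials. The joint density of these marks is at most $d^d$ times that of $d$ independent exponentials, so the second process is a thinning of $\Pi_{d^d\q'/\p^d}$. Parts 2 and 3 follow.
\end{proof}

\section{The subcritical regime for even $\theta-d$}

In this section $(\xi,\tau)$ is any stationary $2$-dependent field in which $\xi$ is i.i.d. Helpers and obstacles refer to $\xi$. Let $\Sigma$ be the set of sites $x$ with $\tau_x\le d-2$, or $\tau_x<d\le\xi_x$, or $\tau_x\le d<\xi_x$.

\begin{prop}\label{subprop}
Assume that $\p\to0$, that $\q/\p^d$ converges to a limit in $(\lambda_c,\infty)$, and that
\begin{equation}\label{sigma}
\P(\zero\in\Sigma)=o(\p),\qquad\P(y\in\Sigma,\ \xi_\zero>d)=o(\q)\quad\text{for every }y.
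\end{equation}
Then, for small $\p$, the final occupied cluster of $\zero$ in the $\tau$-dynamics is almost surely finite, and it is nonempty with probability $O(\P(\tau_\zero=0)+\p^{d+1})$.
\end{prop}

We may truncate $\xi$ at $d+1$, so that $\q'=0$.

\subsection{Good blocks}

Let $H$ consist of $\Sigma$ and all helpers, so that $\tau\ge d$ off $H$. An \emph{$m$-crowd} is a subset of $H$ with at least $m/2$ sites and diameter at most $2m+2$. A given site belongs to an $m$-crowd with probability $O(\p^{cm})$, where $c=c(d)$. Fix $m$ so that this probability is $O(\p^{3d+1})$.

We use the following consequence of the Aizenman--Lebowitz lemma \cite{AL}. If the closure of $E\subset H$ under bootstrap percolation with threshold $2$ has a cluster of diameter at least $m$, then $E$ contains an $m$-crowd. Indeed, by that lemma $E$ internally spans a box whose longest side is between $m$ and $2m+2$, and such a box has no two consecutive empty slices.

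Choose $\lambda$ strictly between $\lambda_c$ and $\lim\q/\p^d$, and take $\nu,\delta$ from Proposition~\ref{caps}. Let $L=\lfloor\delta r/(4\|\nu\|_1\p)\rfloor$, with $r$ to be chosen. Let $K_0$ be a large integer depending only on $\nu$ and $\delta$, let $K=2K_0+3$, and let $\cF$ be as in Lemma~\ref{surface}.

A \emph{shield} at $u\in\Z^d$ is a set $M_u$ of obstacles within distance $K_0L$ of $Lu$ that covers $Lu$ and has the following property. For all $z\in M_u$ and all $i$, there is a segment $z,z+e_i,\dots,z+te_i$, with $0\le t\le K_0L$, such that:
\begin{itemize}
\item its last site is covered by $M_u\cup L(u+\cF)$;
\item none of its other sites is a helper; and
\item its distance from $\Sigma$ exceeds $m$.
\end{itemize}
Shields with other orientations are defined by reflecting coordinates. Call $u$ \emph{good} if it has shields in all $2^d$ orientations and no $m$-crowd meets the block $Lu+[0,L)^d$. For small $\p$, this field is $4K$-dependent.

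\begin{lemma}\label{goodblocks}
For a suitable $r$ and all small $\p$, each site is good with probability at least $1-\eps_0(\nu,K)$.
\end{lemma}

\begin{proof}
Take $u=\zero$, and choose $r$ so that $\P_\lambda(\Capp(r,\nu,\delta))>1-2^{-d-1}\eps_0$. Up to an event of vanishing probability, Lemma~\ref{coupling} turns a cap into a set $M$ of obstacles within distance $K_0L$ of $\zero$, which covers $\zero$ and every tip $y$ of its points with $\ip y<3\|\nu\|_1L$.

Follow the ray from $z\in M$ in direction $e_i$, and stop at the first site $y$ that is covered by $M$ or satisfies $\ip y\ge2\|\nu\|_1L$. We stop no later than the tip, and within $K_0L$ steps. In the second case, $v=\lceil y/L\rceil-\one$ lies in $\cF$ and $Lv<y$. By (\ref{sigma}), the probability that one of these segments comes within distance $m$ of $\Sigma$ is at most $CL^d(L\q\,o(\p)+o(\q))=o(1)$. An $m$-crowd meets the block with probability $o(1)$.
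\end{proof}

\subsection{Construction of a wall}

Take $A$ from Lemma~\ref{surface} with $h=1/\p$, and let $A'=\{u:u-2\cdot\one\notin A\}$. Then $A'-\cF\subset A'$. Let $U\subset\Z^d$ be the up-set generated by $LA$ and by shields $M_u$ at the good $u\in A$. Let $U'$ be the down-set generated by $LA'$ and by shields of the opposite orientation at the good $u\in A'$. The \emph{wall} is $Z=U\cap U'$. The comparison with threshold $2$ in the next proof is adapted from \cite{GHS}.

\begin{lemma}\label{wall}
Every connected set of eventually occupied sites in $Z$ has diameter less than $m$.
\end{lemma}

\begin{proof}
Let $y\in Z$ and $u=\lfloor y/L\rfloor$. Then $u+K_0\one\in A$ and $u-(K_0+2)\one\notin A$, so $u$ is good. In particular, no $m$-crowd meets $Z$.

If $u-\one\in A$, then all sites $y-e_j$ lie in $Z$. Otherwise $u+\one\in A'$, and all sites $y+e_j$ lie in $Z$. So the number $k(y)$ of neighbors of $y$ outside $Z$ is at most $d$. We claim that
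\begin{equation}\label{edge}
\text{if }k(y)\ge d-1,\text{ then }\tau_y>k(y)\text{ and }\operatorname{dist}(y,\Sigma)>m.
\end{equation}
By symmetry, we may assume that $y-e_j\notin U$ for all $j\ne i$. Then no generator of $U$ covers $y$, and a generator $z\le y$ satisfies $y=z+te_i$ for some $t\ge0$. If $z=Lv$ with $v\in A$, then $z\in Z$, so $v$ is good and $M_v$ covers $y$, which is impossible. Thus $z$ belongs to a shield, and $y$ lies on its $i$th segment, before the last site. If $k(y)=d$, then $y=z$ is an obstacle. This proves (\ref{edge}).

Form the closure of $H\cap Z$ with threshold $2$, and let $D$ be the union of its clusters that meet $\Sigma$. These clusters have diameter less than $m$. Suppose that $y$ is a first site of $Z\setminus D$ to become occupied. Then $y\notin\Sigma$. If $k(y)\ge d-1$, then by (\ref{edge}) $y$ has no neighbor in $D$ and cannot become occupied. If $k(y)\le d-2$, then either $y$ is a helper with a neighbor in $D$, or $y$ has two neighbors in $D$. In both cases $y\in D$, a contradiction.
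\end{proof}

\begin{proof}[Proof of Proposition~\ref{subprop}]
Let $U_0=\{y:\lfloor y/L\rfloor\in A\}$. The wall contains $U_0\setminus(U_0+L\one)$, and the distance between $U_0^c$ and $U_0+L\one$ exceeds $L$. By Lemma~\ref{wall}, no occupied path joins these two sets when $\p$ is small. With probability at least $1-e^{-h}$ we have $\zero\notin A$, and then the occupied cluster $Y$ of $\zero$ lies in $\{y:\ip y<L(h+2\|\nu\|_1)\}$. Applying this in all $2^d$ orientations shows that $Y$ lies within distance $O(Lh)$ of $\zero$ with probability at least $1-2^de^{-h}$. The argument works for every $h>0$, so $Y$ is almost surely finite.

With $h=1/\p$, this distance is $O(\p^{-2})$, and an $m$-crowd occurs within it with probability $O(\p^{d+1})$. The set $Y$ lies in the closure of $H\cap Y$ with threshold $2$, so in the absence of such a crowd its diameter is less than $m$. Finally, a nonempty $Y$ contains a site with $\tau_x=0$.
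\end{proof}

\begin{proof}[Proof of (\ref{sub}) and (\ref{subrate})]
Let $\xi,\tau$ be given by (\ref{xitau}), and let $b<b_c$. By (\ref{ratio}), $\lim\q/\p^d>\lambda_c$. By Lemma~\ref{square} and $\tau\le\xi$, the three events defining $\Sigma$ have probabilities $O(\p^2)$, $o(\p)$ and $o(\q)$. This gives the first condition in (\ref{sigma}), and the second for $y=\zero$. For $y\ne\zero$, note that $y\in\Sigma$ implies $\tau_y<d$ or $\xi_y>d$. The first of these events is negatively correlated with $\{\xi_\zero>d\}$, and the second is independent of it. So (\ref{sigma}) holds.

By Proposition~\ref{subprop} and Lemma~\ref{square}, the $\tau$-dynamics occupies $\zero$ with probability at most $n^{-d/\ell+o(1)}$. This probability is increasing in $p$. Lemma~\ref{compare} now gives (\ref{sub}) and the upper bound in (\ref{subrate}).

For the lower bound, some row contains $\ell+d$ occupied vertices with probability at least $c\mu\rho^d$, and whp there are $\theta$ heavy columns. By the Harris inequality, both happen with probability at least $n^{-d/\ell+o(1)}$, and then the row fills. The probability that a row is full initially is negligible.
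\end{proof}

\section{Polluted bootstrap percolation with threshold $d-1$}

In this section only, $\cD\subset\Z^d$ is a Bernoulli set of density $q$, and the \emph{seeds} form an independent Bernoulli set of density $p>0$. Call $W\subset\Z^d$ \emph{admissible} if, for each $x\in W\setminus\cD$, there are at least two coordinates $i$ with both $x+e_i\in W$ and $x-e_i\in W$. An example is the set of sites never occupied by the modified rule with threshold $d-1$ and closed set $\cD$.

\begin{prop}\label{morris}
There are constants $q_0,c,C,\gamma>0$, depending only on $d$, such that for $q\le q_0$ the set $\cD$ determines a stationary set $S\supset\cD$ with the following properties.
\begin{enumerate}
\item For $t\ge0$, a $*$-path in $S$ joins $\zero$ to a site at distance $t$ or more with probability at most $Cq\exp(-ct^\gamma)$.
\item Almost surely, every admissible $W$ with no seeds in $W\setminus\cD$ is contained in $S$.
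\end{enumerate}
\end{prop}

\subsection{Crossings at all scales}

We sort $\cD$ into a sparse hierarchy, in the manner of \cite{Gac}. Let $J=d+6$ and $L_k=(40J)^k$. Put $\cD_0=\cD$ and
$$
\cD_{k+1}=\{x\in\cD_k:4JL_k<\|x-y\|\le JL_{k+1}\text{ for some }y\in\cD_k\}.
$$
By this definition,
\begin{equation}\label{sparse}
\text{if }\operatorname{diam}E\le JL_{k+1}\text{ and }E\cap\cD_{k+1}=\emptyset,\text{ then }\operatorname{diam}(E\cap\cD_k)\le L_{k+1}/10.
\end{equation}
The event $\{x\in\cD_k\}$ depends only on sites within distance $2JL_k$ of $x$. Its probability $q_k$ therefore satisfies $q_{k+1}\le(3JL_{k+1})^dq_k^2$, and so $q_k\le(Cq)^{2^k}$.

The \emph{$j$-width} of a set is the number of values taken by its $j$th coordinate. A set \emph{crosses} a box in direction $i$ if it meets both faces orthogonal to $e_i$.

\begin{lemma}\label{crossing}
Let $W$ be admissible, and let $B$ be a box disjoint from $\cD_k$. Every cluster $Y$ of $W\cap B$ with $j$-width at least $L_k$ crosses $B$ in some direction other than $j$.
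\end{lemma}

\begin{proof}
We use induction on $k$. If the claim fails, then after reflections $Y$ misses the upper face of $B$ in every direction $i\ne j$. Let $y\in Y$ maximize $\sum_{i\ne j}y_i$. Then $y+e_i\notin W$ for all $i\ne j$. For $k=0$ this contradicts admissibility.

Assume the lemma for $k$, and let $L=L_{k+1}$. Suppose first that $\operatorname{diam}B\le JL$. By (\ref{sparse}), the range of the $j$th coordinate on $Y$ contains $L_k$ consecutive values that are not taken on $B\cap\cD_k$. The set $Y$ crosses the corresponding slab of $B$ in direction $j$. The induction hypothesis for this slab gives the required crossing.

For general $B$, let $B'=B\cap(y+[-L,(d-1)L]^d)$, and let $Y'$ be the cluster of $y$ in $W\cap B'$. By the choice of $y$, every $z\in Y'$ satisfies $z_i-y_i\le(d-2)L$ for $i\ne j$. So $Y'$ crosses $B'$ in no direction $i\ne j$. By the case just proved, its $j$-width is less than $L$. The $j$-width of $B'$ is at least $L$, so $Y'$ crosses $B'$ in no direction at all. By the same case again, all widths of $Y'$ are less than $L$. All neighbors of $Y'$ in $B$ then lie in $B'$. Hence $Y'=Y$, a contradiction.
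\end{proof}

Let $S_k$ be the set of sites within distance $L_{k+1}$ of $\cD_k$, and let $S=\bigcup_kS_k$.

\begin{lemma}\label{orthant}
If $W$ is admissible and $x\in W\setminus S$, then each of the $2^d$ closed orthants with corner $x$ contains an infinite self-avoiding path in $W$ that starts at $x$.
\end{lemma}

\begin{proof}
Suppose that the cluster of $x$ in the part of $W$ in some orthant is finite. Choose $k$ so that its largest width lies in $[L_k,L_{k+1})$. The cube of diameter $L_{k+1}$ in that orthant with corner $x$ misses $\cD_k$, and the cluster crosses it in no direction. This contradicts Lemma~\ref{crossing}.
\end{proof}

\begin{lemma}\label{smallS}
Every $*$-connected set $\Gamma\subset S$ of diameter at least $4L_k$ meets $\bigcup_{j\ge k}S_j$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Assume it for $k$, and let $\Gamma$ be a counterexample for $k+1$. We may assume that its diameter is exactly $4L_{k+1}$. Its $L_{k+1}$-neighborhood misses $\cD_{k+1}$, so by (\ref{sparse}) the set $\Gamma\cap S_k$ has diameter at most $2.1L_{k+1}$. Thus $\Gamma$ crosses a slab of thickness at least $L_{k+1}/2\ge4L_k$ that avoids $\Gamma\cap S_k$. The crossing is a counterexample for $k$.
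\end{proof}

Let $k(x)$ be the least $k$ such that $\operatorname{dist}(x,\cD_j)>2L_{j+1}$ for all $j\ge k$, and let $h(x)=4L_{k(x)}+1$. For small $q$,
\begin{equation}\label{tail}
\P(k(x)>k)\le\sum_{j\ge k}(5L_{j+1})^dq_j\le(Cq)^{2^k}.
\end{equation}
By Lemma~\ref{smallS}, no $*$-path in $S$ that starts within distance $1$ of $x$ reaches distance $h(x)$ from $x$. Also, $x\in S$ implies $k(x)>0$. Part 1 of Proposition~\ref{morris} follows, with $\gamma=\log2/\log(40J)$.

\subsection{Growth from the seeds}

Let $W$ be as in part 2 of the proposition, and let $V=W\setminus S$. Then $V$ contains no seeds. By Lemma~\ref{orthant} and the preceding paragraph,
\begin{equation}\label{jump}
\text{each closed orthant at $x\in V$ contains another site of $V$ within distance $h(x)$ of $x$.}
\end{equation}
We show that $V$ is empty by a version of Schonmann's induction on dimension \cite{Sch}.

A \emph{near-cube} is a box whose widths differ by at most $1$. Its \emph{size} is its smallest width, which we always take to be at least $2$. A \emph{growth sequence} is a sequence of near-cubes, each obtained by adding one layer to the previous one. Any two nested near-cubes are joined by such a sequence: always extend a shortest side among those that can be extended. Each size occurs at most $d$ times in a growth sequence.

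Let $F$ be a face, of dimension $m\in[0,d]$, of a near-cube $B$ of size $R$. We define recursively when $(B,F)$ is \emph{swept}. If $F=\{x\}$, this means that $h(x)<R$. If $m\ge1$, it means that there is a growth sequence $B_0,\dots,B_T=B$ such that:
\begin{itemize}
\item $B_0$ meets $F$ and consists of seeds; and
\item for every $t\ge1$, either $F_t=F\cap(B_t\setminus B_{t-1})$ is empty or $(B_t,F_t)$ is swept.
\end{itemize}
A nonempty $F_t$ is a face of $B_t$ of dimension $m-1$. We say that step $t$ \emph{succeeds} if it satisfies the second condition.

\begin{lemma}\label{swept}
If $(B,F)$ is swept and $V\cap B\subset F$, then $V\cap B=\emptyset$.
\end{lemma}

\begin{proof}
For $m=0$, apply (\ref{jump}) to the orthant that contains $B$. For $m\ge1$, a first box $B_t$ that meets $V$ would have $t\ge1$ and $V\cap B_t\subset F_t$. This contradicts the claim for $m-1$.
\end{proof}

\begin{lemma}\label{sweptlikely}
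Let $f_m(R)$ be the largest probability that $(B,F)$ is not swept, over near-cubes of size $R$ and their faces of dimension $m$. Then $f_m(R)$ decays faster than every power of $R$.
\end{lemma}

\begin{proof}
For $m=0$, this follows from (\ref{tail}). Assume it for $m-1$, and choose $R_0$ with $d\sum_{R'\ge R_0}f_{m-1}(R')\le1/2$. Choose $\lfloor\sqrt R/3\rfloor$ cubes $Q_i\subset B$ of size $\lfloor\sqrt R\rfloor$ that meet $F$ and are at mutual distance at least $\sqrt R$. For each $i$, fix a growth sequence that starts at a cube of size $R_0$ meeting $F$, passes through $Q_i$, and ends at $B$. The probability that, for some $i$, a step after $Q_i$ fails is at most $d\sqrt R\sum_{R'\ge\lfloor\sqrt R\rfloor}f_{m-1}(R')$.

Let $G_i$ be the event that the first cube of the $i$th sequence consists of seeds and that all steps up to $Q_i$ succeed. Success is increasing in the seeds, so $\P(G_i)\ge p^{R_0^d}/2$. Define $\tilde h\le h$ in the same way as $h$, but ignoring the sets $\cD_j$ with $L_j>R^{1/4}$. The corresponding events $\tilde G_i\supset G_i$ are independent for large $R$. Hence the probability that no $G_i$ occurs is at most
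$$
\left(1-p^{R_0^d}/2\right)^{\lfloor\sqrt R/3\rfloor}+\P(\tilde h\ne h\text{ somewhere on }B).
$$
By (\ref{tail}) and the induction hypothesis, all three error terms decay faster than every power of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{morris}, part 2]
By Lemma~\ref{sweptlikely}, almost surely $(B,B)$ is swept for all large cubes $B$ centered at $\zero$. By Lemma~\ref{swept}, $V=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polluted}, part 1]
It suffices to treat the modified rule with $r=d-1$ and $q\le q_0$. By Proposition~\ref{morris}, every site outside $S$ becomes occupied. If $\zero$ is not in an infinite cluster of $S^c$, then either $\zero\in S$, or a $*$-circuit in $S$ surrounds $\zero$ in the plane of the first two coordinates. In both cases, for some $t\ge0$, a $*$-path in $S$ starts at $te_1$ and reaches distance $t$ from it. Sum the bound in part 1 of the proposition over $t$.
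\end{proof}

\section{The supercritical regime for even $\theta-d$}

Let $\xi$ be i.i.d., and let $N$ and $Q$ be as in (\ref{NQ}). Let $W$ be the set of sites never occupied by the $\xi$-dynamics, and let $W^\circ$ be $W$ with the strong obstacles removed.

\begin{prop}\label{superprop}
Assume that $\p\to0$, $\P(\xi_\zero=0)>0$, and $\limsup(\q+d^d\q')/\p^d<\lambda_c$. Then $\P(\zero\in W)\to0$. Moreover, for small $\p$ and all $t>0$, the cluster of $\zero$ in $W^\circ$ has diameter at least $tN$ with probability at most $C\exp(-ct^\gamma)$.
\end{prop}

We will renormalize to threshold $d-1$. Such a reduction was made in \cite{GHS} for $d=3$, and noted in \cite{DYZ} for all $d$. It used boxes that are free of obstacles, which costs a logarithmic factor. Our boxes contain many obstacles.

\subsection{Good cubes and rescaling}

A \emph{pocket} in $Q$ with apex $x\in Q$ is a nonempty set $Y\subset\{y\in Q:y\le x\}$ that misses the lower faces of $Q$, contains no strong obstacle, and in which every site $y$ has fewer than $\xi_y$ exposed neighbors. Here a site $y'$ is \emph{exposed} if $y'\le x$, $y'\notin Y$, and $y'$ is not a strong obstacle. The depth of the pocket is $\max_{y\in Y}\|x-y\|$. Call $Q$ \emph{good} if:
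\begin{enumerate}
\item[(G1)] distinct obstacles in $Q$ differ by at least $3$ in every coordinate;
\item[(G2)] every axis-parallel segment of $\lfloor N/4\rfloor$ sites in $Q$ contains two helpers; and
\item[(G3)] $Q$ has no pocket of depth at least $N/3$, in any of the $2^d$ orientations.
\end{enumerate}

\begin{lemma}\label{goodcube}
Under the assumptions of Proposition~\ref{superprop}, $Q$ is good whp.
\end{lemma}

\begin{proof}
Condition (G1) follows from Lemma~\ref{coupling}, and (G2) from a union bound. For (G3), apply parts 1 and 2 of Lemma~\ref{coupling} with some $\lambda<\lambda_c$. Let $Y$ be a pocket with apex $x$ and depth at least $N/3$.

A minimal element $y$ of $Y$ has $d$ lower neighbors outside $Y$. It is therefore an anchor of an obstacle $z(y)\le y$ in $Q$, which is unique by (G1). Let $M$ be the set of these obstacles. Fix $z\in M$ and a direction $i$. Among the minimal elements $y$ with $z(y)=z$, take one with the largest $y_i$. Let $w$ be the first helper among $y+e_i,y+2e_i,\dots$, and suppose that $w\le x$.

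We claim that some minimal element $y'\ne y$ satisfies $y'\le w$. Otherwise, all sites of $Y$ below $w$ lie on the segment from $y$ to $w$. Let $v$ be the last of them. If $v=y$, then $v$ has $d+1$ exposed neighbors when $z$ is weak, and $d$ when $z$ is strong. If $v\ne y$, then by (G1) $v$ is not an obstacle, and it has $d$ exposed neighbors, or $d-1$ when it is the helper $w$. Each case contradicts the definition of a pocket.

By minimality $y'_i>y_i$, so $z'=z(y')$ differs from $z$. We have $z'_j\le z_j+1$ for $j\ne i$, and $z'_i\le w_i$. By part 1 of Lemma~\ref{coupling}, $z'$ covers the $i$th tip of $z$. Thus every $i$th tip of a point of $M$ is covered by $M$ or has $i$th coordinate greater than $x_i$.

Matching preserves these order relations. So the matches of $M$ form a trap of $\Pi_\lambda$ with an apex within distance $o(1)$ of $\p x$. Its depth is at least $(1/3-o(1))\p N$, and it lies in a fixed cube of side $(3+o(1))\p N$. Since $\p N\to\infty$ and $\lambda<\lambda_c$, this has vanishing probability.
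\end{proof}

\begin{lemma}\label{twoways}
If $Q$ is good and $N$ is large, then every cluster $Y$ of $W^\circ\cap Q$ with diameter at least $N$ crosses $Q$ in two directions.
\end{lemma}

\begin{proof}
It is enough to show that if the $j$-width of $Y$ exceeds $N$, then $Y$ crosses $Q$ in another direction, since this statement can be applied twice. Suppose not. We may take $j=d$ and assume that $Y$ misses the lower faces in the other directions. Let $m(t)\in\Z^{d-1}$ be the lexicographically smallest element of the slice $\{y':(y',t)\in Y\}$.

Consider the levels $t$ in the middle third of the range of the last coordinate on $Y$. If $m$ were constant there, we would have a segment in $W^\circ$ whose sites each have $d-1$ lower neighbors in $Q\setminus W^\circ$. By (G1), at most one of all these neighbors is a strong obstacle. By (G2), some helper on the segment would then become occupied, which is impossible.

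So $m$ differs at two consecutive middle levels. After a reflection of the last coordinate, $m(t)$ lexicographically precedes $m(t-1)$. Let $x=(m(t),t+\lceil N/3\rceil)\in Q$. No site $y\le x$ of $Y$ lies at level $t-1$. Hence every exposed neighbor of the set $\{y\in Y:y\le x,\ y_d\ge t\}$ lies outside $W$. This set is a pocket of depth at least $N/3$, contrary to (G3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{superprop}]
Let $Q_u=Nu+Q$. Attach an independent coin with success probability $\sigma>0$ to every pair $(y,u)$ with $y\in Q_u$. For small enough $\sigma$, we can obtain $\xi$ from an independent i.i.d.\ field $\xi'$, which also satisfies our assumptions, by setting the threshold at $y$ to $0$ whenever a coin $(y,u)$ succeeds. Call $u$ a seed if all coins $(y,u)$ succeed. Define good cubes in terms of $\xi'$. Since $\xi=\xi'$ on $W$, Lemma~\ref{twoways} still applies. By Lemma~\ref{goodcube} and \cite{LSS}, the sites $u$ with $Q_u$ not good lie in a Bernoulli set $\cD$ of density $o(1)$, which is independent of the seeds.

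Let $\overline W$ be the set of $u$ for which $W^\circ\cap Q_u$ has a cluster of diameter at least $N$. It contains no seeds. If a cluster crosses $Q_u$ in direction $i$, then $u\pm e_i\in\overline W$. By Lemma~\ref{twoways}, $\overline W$ is admissible, and so $\overline W\subset S$ by Proposition~\ref{morris}.

The map $y\mapsto\lfloor y/N\rfloor$ sends every cluster of $W^\circ$ with diameter more than $2N$ to a connected subset of $\overline W$. Part 1 of Proposition~\ref{morris} now gives the tail bound. Finally, suppose that $\zero\in W^\circ$. If its cluster lies in $(-N,N)^d$, then it is a pocket with apex $2N\one$, and $\zero\in\cD$. Otherwise $\zero\in\overline W$. Hence $\P(\zero\in W)\le\q'+\P(\zero\in S)\to0$.
\end{proof}

\begin{proof}[Proof of (\ref{super}) and of Theorem~\ref{polluted}, part 2]
The first follows from Proposition~\ref{superprop}, (\ref{ratio}) and Lemma~\ref{compare}. For the second, apply the proposition with $\p=p$, $\q=\q'=q$, and any $c<\lambda_c/(1+d^d)$.
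\end{proof}

\subsection{The rate for $\ell\ge2$}

Assume (\ref{pa}) with $\ell\ge2$ and $\alpha=a^\ell/\ell!>d/\ell$. By Lemma~\ref{square}, $\q\sim2n^{-\alpha}$ and $\q'=O(n^{-2\alpha})$.

\begin{proof}[Proof of the upper bound in (\ref{superrate})]
Let $R=n^{1/\ell+\eps}$, where $\eps>0$ and $d(1/\ell+\eps)<\alpha$. Off an event of probability $O(n^{-2^d\alpha})$, the cube $[-R,R]^d$ contains a bounded number of obstacles, contains no site with $\xi_x>d+2$, and meets no cluster of $W^\circ$ with diameter more than $n^{1/\ell+\eps/2}$. In that case, if $\zero\in W$, its cluster $Y$ in $W$ lies inside the cube.

For each $s\in\{\pm1\}^d$ and each ordering $i_1,\dots,i_d$ of the coordinates, take the site $z\in Y$ that maximizes $(s_{i_1}z_{i_1},\dots,s_{i_d}z_{i_d})$ lexicographically. Let $E$ be the set of the resulting pairs $(z,s)$. For such a pair, all sites $z+s_ie_i$ lie outside $W$, so $z$ is an obstacle. A site that appears with two sign vectors is a strong obstacle, and no site appears with three. So a given set $E$ arises with probability $O(n^{-\alpha|E|})$.

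Let $m_i(z)$ be the number of pairs $(z',s')\in E$ with $z'_i=z_i$. The number of distinct coordinate values used by $E$, summed over the $d$ directions, is
$$
D=\sum_{(z,s)\in E}\ \sum_i\frac1{m_i(z)}.
$$
Varying the signs of the later coordinates in an ordering shows that $m_{i_k}(z)\ge2^{d-k}$. So each pair contributes at most $2-2^{1-d}$ to $D$. If $s$ appears in only one pair, then that pair arises from every ordering, and it contributes at most $d2^{1-d}$. For $k\ge2$ we have $k(2-2^{1-d})\le d2^{1-d}+d(k-1)$. Summing over $s$ gives $D\le2d+d(|E|-2^d)$. There are $O(R^D)$ sets $E$ with a given $D$, and $R^dn^{-\alpha}\le1$. Hence $\P(\zero\in W)=O(R^{2d}n^{-2^d\alpha})$. Now use Lemma~\ref{compare} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in (\ref{superrate})]
Let $R=\lfloor n^{1/\ell-\eps}\rfloor$, and consider the $R^{2d}$ boxes $B=\prod_i[-a_i,b_i]$ with $1\le a_i,b_i\le R$. Let $G_B$ be the event that, for every $x\in B$, $\tau_x$ exceeds the number of neighbors of $x$ outside $B$. On $G_B$, the $\tau$-dynamics never enters $B$. There are $O(R^j)$ sites of $B$ with $d-j$ outside neighbors. By Lemma~\ref{square} and the Harris inequality, $\P(G_B)\ge(1-o(1))\q^{2^d}$.

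Two distinct boxes have at least $2^d+2$ corners between them, so $\P(G_B\cap G_{B'})\le\q^{2^d+2}$. Since $R^{2d}\q^2\to0$, inclusion--exclusion shows that the square above $\zero$ never changes with probability at least $(1-o(1))R^{2d}\q^{2^d}$. It is full initially with negligible probability. Let $\eps\to0$.
\end{proof}

\section{The case of odd $\theta-d$}

We now prove Theorem~\ref{odd}, so that $\mu=a^\ell/\ell!$ is constant. The limiting dynamics and the two couplings follow \cite[Section 5]{GS2}. Propositions~\ref{subprop} and~\ref{morris} replace the planar arguments used there.

\subsection{The limiting dynamics}

Let $\pi_a$ be the limiting law of the type. It is $\mathrm{Binomial}(2,1-e^{-\mu})$ for $\ell\ge2$, and the law of $\min(\mathrm{Poisson}(\mu),2)$ for $\ell=1$. In the \emph{$(a,\eps)$-dynamics}, sites have independent types with law $\pi_a$, and an independent Bernoulli set of seeds with density $\eps$ is initially occupied. A site of type $k$ becomes occupied when it has $d+1-k$ occupied neighbors. If $\ell=1$, a site of type $0$ also becomes occupied when it has $d$ occupied neighbors and a further neighbor of nonzero type.

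The probability $\phi(a,\eps)$ that $\zero$ becomes occupied is nondecreasing in both variables. Define $\phi(a)=\lim_{\eps\to0}\phi(a,\eps)$.

\begin{lemma}\label{phi}
The function $\phi$ is less than $1$, vanishes near $0$, and tends to $1$ at infinity.
\end{lemma}

\begin{proof}
A translate of $\{0,1\}^d$ with all types $0$ and no seeds is never entered, so $\phi<1$. Treating the sites of types $0$ and $1$ as closed, part 1 of Theorem~\ref{polluted} gives $\phi(a)\ge1-C(1-\pi_a(2))$.

Let $\tau_x=0$ if $x$ is a seed or lies within distance $1$ of a site of nonzero type, and let $\tau_x=d+1$ otherwise. The $\tau$-dynamics dominates the $(a,\eps)$-dynamics. Apply Proposition~\ref{subprop} with an independent field $\xi$ that has $\q=2\lambda_c\p^d$, and with $\mu=\eps=\p^2$. We find $a,\eps>0$ for which the occupied cluster of $\zero$ is almost surely finite. If the seeds are thinned to density $\eps'$, then $\zero$ becomes occupied only if a seed survives in this finite cluster. Letting $\eps'\to0$ gives $\phi(a)=0$.
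\end{proof}

\subsection{Comparison with finite $n$}

\begin{proof}[Proof of Theorem~\ref{odd}]
For the upper bound, fix $a'>a$ and $\eps>0$. If $\ell\ge2$, call $x$ \emph{exceptional} when $\Delta_x>2\ell-2+k_x$. If $\ell=1$, call $x$ exceptional when two initially occupied vertices in the squares above $x$ and its neighbors have a $K_n$-coordinate in common. The square above any other site can change only if the rule of the limiting dynamics allows it, with changed squares counted as occupied.

Given all the types, the squares are independent. The exceptional sites then form a $2$-dependent field whose density is uniformly $o(1)$, by Lemma~\ref{square} for $\ell\ge2$ and by a union bound for $\ell=1$. By \cite{LSS}, they lie inside a Bernoulli set of density $\eps$ that is independent of the types. For large $n$, the types are dominated by $\pi_{a'}$. Hence $\limsup_n\P_p(v_0\in\omega_\infty)\le\phi(a',\eps)$.

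For the lower bound, fix $a'<a$. Using (\ref{xitau}), declare $x$ a seed if $\xi_x=0$, closed if $\xi_x>d+1$, and of type $\min(d+1-\xi_x,2)$ otherwise. Run the limiting rule from these i.i.d.\ states, with closed sites never occupied and giving no help. Every site that it occupies has a square that fills. The law of the states tends to $\pi_a$, and seeds have positive probability.

Order the states as $\text{closed}<0<1<2<\text{seed}$, and tile $\Z^d$ by translates of $\{0,1\}^d$. In the $(a',\eps)$-dynamics, close every tile that has all types $0$ and no seeds. This does not affect the evolution. We claim that, for large $n$ and small enough $\eps=\eps(n)>0$, the resulting law on a tile is dominated by the law of our states.

Consider an increasing event on the tile that does not contain the all-closed configuration. If it contains a seed-free configuration with a nonzero type, then the required inequality holds for large $n$ and small $\eps$. This is because every nontrivial increasing set of type configurations is strictly more likely under $\pi_a$ than under $\pi_{a'}$. Otherwise, the event has probability at most $2^d\eps$ in the modified $(a',\eps)$-dynamics. For small $\eps$, this is less than the probability that our tile consists of seeds. The claim follows from Strassen's theorem.

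Thus the square above $\zero$ fills with probability at least $\phi(a',\eps)\ge\phi(a')$. Together with Lemma~\ref{phi}, this completes the proof.
\end{proof}

\section{Open problems}

Theorem~\ref{main} leaves out one value of $b$, and it gives no formula for the constant.

\begin{question}
Does the final density converge when $b=b_c$ and the $o(1)$ term in (\ref{window}) is absent? Can $\lambda_c(2)$ be computed?
\end{question}

The proof of (\ref{superrate}) uses $\q'=O(\q^2)$, which fails for $\ell=1$.

\begin{question}
For $\ell=1$ and $a>d$, is the probability in (\ref{superrate}) equal to $n^{-2^{d-1}a+o(1)}$?
\end{question}

Empty squares above $\{0,1\}^{d-1}\times\{0\}$ give this as a lower bound, and the answer is yes for $d=2$ \cite{GS2}.

The following question is raised in \cite{DYZ}. An approach through Section 3 would need different marks, to account for the several lines on which an edge may leave a closed site.

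\begin{question}
Does polluted bootstrap percolation with threshold $d$ have a sharp critical value of $q/p^d$?
\end{question}

\end{document}
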